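\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand\AA{{\mathfrak A}}
\newcommand\FF{{\mathfrak F}}
\newcommand\II{{\mathfrak I}}
\newcommand\JJ{{\mathfrak J}}
\newcommand\KK{{\mathfrak K}}
\newcommand\PP{{\mathfrak P}}
\newcommand\RR{{\mathfrak R}}
\newcommand\TT{{\mathfrak T}}
\newcommand\Gg{{\mathsf G}}
\newcommand\F{{\mathbb F}}
\newcommand\diag{\operatorname{diag}}
\newcommand\jac{\operatorname{rad}}
\newcommand\mat[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{The Tree Enveloping Ring of the Grigorchuk Group, Revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, elementary proof of Bartholdi's theorem on the algebra
  spanned by the Grigorchuk group acting on the boundary of the binary tree.
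  One sentence of that theorem is false; we correct it and prove all the rest.
  Over every field $\Bbbk$, the algebra
  \begin{itemize}
  \item is just-infinite, regular branch and primitive;
  \item has quadratic growth and a recursive presentation;
  \item contains a Laurent polynomial ring.
  \end{itemize}
  In characteristic $2$ it has a graded presentation given by a substitution,
  and it is graded nil precisely when $\Bbbk=\F_2$.
\end{abstract}
\maketitle

\section{Introduction}

A group of automorphisms of a rooted tree permutes the rays of the tree, and so
spans an algebra of operators, its ``tree enveloping ring''. Such rings go back
to Said Sidki~\cite{sidki}. We are concerned with the ring $\AA$ obtained in
this way from the Grigorchuk group $\Gg$~\cite{grigorchuk} over a field
$\Bbbk$. It was investigated by Ana Cristina Vieira~\cite{vieira} for
$\Bbbk=\F_2$, and by Laurent Bartholdi~\cite{bartholdi} in general.

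The main theorem of~\cite{bartholdi} cannot be proved exactly as printed. One
of its sentences says that, for $\Bbbk$ algebraic over $\F_2$, the ring $\AA$
is graded nil and has its augmentation ideal as Jacobson radical. The first
assertion holds only for $\Bbbk=\F_2$, and the second never does. The failure
of the second is acknowledged in~\cite[\S1]{sb}. The following statement
corrects that sentence, and contains every other assertion of the theorem.

\begin{thm}\label{thm:main}
  Over any field, $\AA$ has an ideal $\KK$ and an embedding
  $\psi:\AA\to M_2(\AA)$ such that
  \[M_2(\KK)\le\psi(\KK)\le\psi(\AA)\le M_2(\AA),\]
  with all codimensions finite (Proposition~\ref{prop:branch}). It is
  recursively presented (Corollary~\ref{cor:recursive}), of quadratic growth
  and hence of Gelfand-Kirillov dimension $2$ (Theorem~\ref{thm:growth}), and
  just-infinite (Theorem~\ref{thm:ji}). It is primitive, hence prime and
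  semiprimitive (Theorems~\ref{thm:tame} and~\ref{thm:wild}), and it contains
  a copy of $\Bbbk[Y,Y^{-1}]$ (Theorem~\ref{thm:laurent}).

  In characteristic $2$, the ring $\AA$ is graded, with presentation
  \begin{multline}\label{eq:pres}
    \langle A,B,C,D\mid A^2,B^2,C^2,B+C+D,BC,CB,\\
    DAD,\ \sigma^n(CACACAC),\ \sigma^n(DACACAD)\quad(n\ge0)\rangle
  \end{multline}
  for the substitution $\sigma:A\mapsto ACA$, $B\mapsto D$, $C\mapsto B$,
  $D\mapsto C$; and $1+A$, $1+B$, $1+C$, $1+D$ generate a copy of $\Gg$
  (Theorem~\ref{thm:pres}). It is graded nil\footnote{that is, homogeneous
  elements of positive degree are nilpotent} if and only if $\Bbbk=\F_2$
  (Theorem~\ref{thm:nil}).
\end{thm}

Primitivity in characteristic $\neq2$ is more than was claimed: it is obtained
in~\cite[\S4.2.1]{bartholdi} for uncountable fields, and left there as a
question for prime fields. The list of properties in the abstract
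of~\cite{bartholdi} becomes:

\begin{cor}\label{cor:main}
  The non-unital algebra $\KK$ is finitely generated, recursively presented,
  just-infinite, primitive and of quadratic growth, and satisfies no polynomial
  identity. It contains $M_2(\KK)$ with finite codimension, and $1+\KK$
  contains a transcendental unit. In characteristic $2$ it is graded, and is
  graded nil if and only if $\Bbbk=\F_2$.
\end{cor}
We do not decide whether some other self-similar algebra has the radical
property claimed in~\cite{bartholdi}; see the final section of~\cite{sb}.

Three steps account for most of the simplification. The presentation is derived
in~\cite{bartholdi} by finding generators for the kernels of all the iterates
of $\psi$; here it comes from one letter-by-letter left inverse
(Lemma~\ref{lem:inverse}). Quadratic growth is derived there from exact Hilbert
series, computed separately in characteristic $2$ and $\neq2$; here one counts
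the positions in a matrix. Finally, the separate arguments given there for
nilpotence of monomials, for nilpotence of homogeneous elements and for
transcendence are replaced by one vanishing test (Lemma~\ref{lem:test}). The
theorem needs no structure theory of $\Gg$, and from ring theory only textbook
facts on the Jacobson radical~\cite[\S4 and \S11]{lam}.

Several ingredients are not new. The upper bound on growth and the passage from
an invertible matrix entry to just-infiniteness are those of~\cite{bartholdi}.
The former was generalized by Volodymyr Nekrashevych~\cite{nekrashevych}. Over
$\mathbb C$, just-infiniteness is proved through scalar entries, as it is here,
by Grigorchuk, Musat and R\o rdam~\cite[\S7]{gmr}. The substitution is Igor
Lys\"enok's~\cite{lysenok}. Our vanishing test is a linear version of its fixed
word, which is studied in~\cite{vorobets,gln}; graded nil algebras are built
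from substitutions in~\cite{bm}. There is an erratum~\cite{erratum}
to~\cite{bartholdi}, whose text we were unable to consult, and we claim no
priority for the corrected statement in characteristic $2$.

\subsection{Plan}
Section~\ref{sec:group} defines $\Gg$ and $\AA$. Section~\ref{sec:algebra}
gives the arguments common to all fields, and then proves primitivity in
characteristic $\neq2$. Section~\ref{sec:two} treats characteristic $2$.
Section~\ref{sec:ideal} constructs the Laurent polynomials and deduces
Corollary~\ref{cor:main}.

\subsection{Notation}
Operators act on the right, and $E_{uv}$ is a matrix unit. An algebra is
\emph{just-infinite} if it has infinite dimension and its non-zero ideals have
finite codimension. It is \emph{recursively presented} if it has finitely many
generators and a recursively enumerable set of relators with coefficients in
the prime field.

\section{The group and its algebra}\label{sec:group}

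\subsection{Decomposition}
Set $X=\{0,1\}$. The group $\Gg$ is generated by four permutations $a,b,c,d$ of
the set $X^\omega$ of infinite words. The permutation $a$ changes the first
letter. The permutations $b,c,d$ fix $1^\omega$ and send $1^j0w$ to $1^j0w^a$,
except that $d$, $c$, $b$ fix $1^j0w$ when $j\equiv0$, $1$, $2\pmod3$
respectively. Inspection of each ray gives
\begin{equation}\label{eq:basic}
  a^2=b^2=c^2=d^2=bcd=1,\qquad\text{and}\quad
  1+b+c+d=0\text{ in characteristic }2,
\end{equation}
as operators on the vector space $\Bbbk X^\omega$.

The algebra $\AA$ is the span of $\Gg$ in
$\operatorname{End}(\Bbbk X^\omega)$. We write $\FF_n$ for the span of the
products of at most $n$ generators, and $\varepsilon:\AA\to\Bbbk$ for the
augmentation, which sends $\Gg$ to $1$; its kernel is $\varpi$. Splitting words
according to their first letter puts operators in block form. This is the
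embedding $\psi:\AA\to M_2(\AA)$:
\[a\mapsto\mat0110,\quad b\mapsto\mat a00c,\quad
  c\mapsto\mat a00d,\quad d\mapsto\mat100b.\]
Its iterate $\psi^n$ has rows and columns indexed by $X^n$. For $g\in\Gg$, the
matrix $\psi^n(g)$ is monomial with non-zero entries in $\Gg$, and
$\varepsilon\psi^n(g)$ is the permutation matrix of $g$ on $X^n$. The images of
$(ad)^2$, $(ac)^2$, $(ab)^2$ under $\psi$ are $\diag(b,b)$, $\diag(da,ad)$,
$\diag(ca,ac)$, so $ad$, $ac$, $ab$ have orders $4$, $8$, $16$.

\subsection{Substitutions}
Consider two endomorphisms of the free algebra on $a,b,c,d$:
\[\varphi:(a,b,c,d)\mapsto(aca,d,b,c),\qquad
  \eta:(a,b,c,d)\mapsto(d,1,a,a).\]
For every non-commutative polynomial $w$ we have, after evaluation in $\AA$,
\begin{equation}\label{eq:lift}
  \psi(\varphi w)=\diag(\eta w,w),
\end{equation}
because this holds on the generators. So every element of $\Gg$ is induced on
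the subtree below $1$ by an element fixing $1$. As $a$ exchanges $0$ and $1$,
induction shows that $\Gg$ is transitive on each $X^n$.

Set $\kappa=ab-ba$; it is non-zero in $\AA$ since $(ab)^2\neq1$. We have
$\eta\kappa=0$. Moreover, $\eta\varphi$ sends the generators to the commuting
elements $dad,a,1,a$ of $\Gg$, so $\eta\varphi^n\kappa$ vanishes in $\AA$ for
$n\ge1$ too. By~\eqref{eq:lift},
\begin{equation}\label{eq:corner}
  \psi^n(\varphi^n\kappa)=\kappa E_{vv},\qquad\text{where }v=1\dots1\in X^n.
\end{equation}

\section{The tree enveloping algebra}\label{sec:algebra}

\subsection{Branchness}
Let $\KK$ be the ideal of $\AA$ generated by $\kappa$.

\begin{prop}\label{prop:branch}
  The ideals $\KK$ and $\KK^2$ have finite codimension in $\AA$, and
  $M_2(\KK)\le\psi(\KK)$.
\end{prop}
\begin{proof}
  Modulo $\KK$, the element $b$ is central. Since $c=bd$ and
  $\langle a,d\rangle$ has order $8$, we get $\dim\AA/\KK\le16$. The
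  $\AA/\KK$-bimodule $\KK/\KK^2$ is generated by $\kappa$, so it is
  finite-dimensional as well.

  Next, $\varphi\kappa=acad-daca\equiv b(adad-dada)=0$ modulo $\KK$. For all
  words $g,h$, the element $\varphi(g\kappa h)$ therefore lies in $\KK$, and
  its image under $\psi$ is $\diag(0,g\kappa h)$. Multiplication by $a$ on one
  or both sides moves this entry to the other three positions.
\end{proof}

\subsection{Contraction}
\begin{lem}\label{lem:contract}
  We have $\psi^n(\FF_{2^n})\le M_{2^n}(\FF_1)$. If $0\neq x\in\FF_{2^n}$ and
  $m\ge n+4$, then some entry of $\psi^m(x)$ is a non-zero scalar.
\end{lem}
\begin{proof}
  By~\eqref{eq:basic}, an element of $\Gg$ of length at most $2r$ can be
  written with at most $r$ letters other than $a$. Hence
  $\psi(\FF_{2r})\le M_2(\FF_r)$, and the first claim follows.

  Since $\psi$ is injective and scalar entries persist under $\psi$, it remains
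  to show that $x=\mu+\nu a+\beta b+\gamma c+\delta d$ vanishes if $\psi^4(x)$
  has no non-zero scalar entry. First, $\nu$ is an entry of $\psi(x)$, so
  $\nu=0$. Then $x$ acts below the vertex $1^j0$ as
  \[(\mu+\delta)+(\beta+\gamma)a,\qquad(\mu+\gamma)+(\beta+\delta)a
    \qquad\text{or}\qquad(\mu+\beta)+(\gamma+\delta)a,\]
  according to $j$ modulo $3$. These six coefficients are entries of
  $\psi^4(x)$, so they vanish. Thus $x$ kills every ray $1^j0w$, and it
  multiplies $1^\omega$ by $(\mu+\delta)+(\beta+\gamma)=0$.
\end{proof}

\begin{cor}\label{cor:recursive}
  The algebra $\AA$ is recursively presented.
\end{cor}
\begin{proof}
  By the lemma, the linear relations among words of length at most $2^n$ are
  exactly the linear relations among their permutation matrices on $X^{n+4}$.
  Gaussian elimination over the prime field lists a basis of them, for each $n$
  in turn.
\end{proof}
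Note that the particular relators proposed in~\cite[\S4.2.1]{bartholdi} for
characteristic $\neq2$ cannot serve. They include $\varphi((d-1)a(d-1))$, whose
image under $\psi^2$ has the non-zero entry $1+b$.

\subsection{Growth}
\begin{thm}\label{thm:growth}
  We have $4^{n-2}\le\dim\FF_{2^n}\le5\cdot4^n$ for $n\ge2$. Thus $\AA$ has
  quadratic growth.
\end{thm}
\begin{proof}
  The upper bound is Lemma~\ref{lem:contract}. For the lower bound, note that
  $\varphi^n\kappa$ has degree $2^{n+1}$. By transitivity, any of the $2^n$
  points of $X^n$ is carried to any other by a word of length less than $2^n$.
  Multiplying~\eqref{eq:corner} on both sides by such words puts its single
  non-zero entry in each of the $4^n$ positions. This gives $4^n$ independent
  elements of $\FF_{2^{n+2}}$.
\end{proof}

\subsection{Ideals}
Let $\JJ_n$ be the preimage of $M_{2^n}(\KK^2)$ under $\psi^n$. It is an ideal
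of finite codimension in $\AA$, by Proposition~\ref{prop:branch}.

\begin{thm}\label{thm:ji}
  If $0\neq x\in\AA$, then $\KK x\KK\ge\JJ_n$ for all large $n$. In particular,
  $\AA$ and $\KK$ are just-infinite.
\end{thm}
\begin{proof}
  For large $n$, some entry $\psi^n(x)_{uv}$ is a scalar $\mu\neq0$. We have
  $M_{2^n}(\KK)\le\psi^n(\KK)$, so $\psi^n(\KK x\KK)$ contains
  \[(yE_{u'u})\,\psi^n(x)\,(y'E_{vv'})=\mu yy'E_{u'v'}\]
  for all $y,y'\in\KK$ and $u',v'\in X^n$.
\end{proof}

\subsection{Characteristic $\neq2$}
We use a descending chain of idempotents, a device familiar from the theory of
regular rings; compare~\cite{fs}.

\begin{thm}\label{thm:tame}
  If $\Bbbk$ has characteristic $\neq2$, then $\AA$ is primitive.
\end{thm}
\begin{proof}
  Since $(ab)^2\equiv1$ modulo $\KK$, the non-zero idempotent
  $e=\frac12(1-(ab)^8)$ lies in $\KK$, and hence in $\KK^2$. Start with
  $e_0=1$. Given a non-zero idempotent $e_j$, choose $n>j$ and a scalar entry
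  $\psi^n(e_j)_{uv}=\mu\neq0$, and define $y\in\JJ_n$ by
  $\psi^n(y)=\mu^{-1}eE_{vu}$. Then $ye_jy=y$, so $e_{j+1}=e_jye_j$ is an
  idempotent in $\JJ_n$. It is non-zero because $ye_{j+1}y=y$.

  The right ideals $(1-e_j)\AA$ are proper and increase with $j$, so they all
  lie in one maximal right ideal $L$. No $e_j$ belongs to $L$, whereas every
  non-zero ideal contains some $e_j$ by Theorem~\ref{thm:ji}. The simple module
  $\AA/L$ is therefore faithful.
\end{proof}

\section{The algebra in characteristic $2$}\label{sec:two}
In this section $\Bbbk$ has characteristic $2$. Let $\PP$ be the algebra
defined by the six relators on the first line of~\eqref{eq:pres}. Let $\RR$ be
its quotient by the relators on the second line, which we call \emph{long}.
By~\eqref{eq:basic}, sending $A,B,C,D$ to $1+a,1+b,1+c,1+d$ maps $\PP$ onto
$\AA$; we use the same letters in all three algebras.

Let $V\le\PP$ be the plane spanned by $B,C,D$. The relators of $\PP$ say that
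$A^2=V^2=0$. So $\PP$ has a basis of \emph{basic words}: those in which $A$
alternates with letters from $\{B,D\}$. For $t\in V$ we have
\[\psi(A)=\binom11\begin{pmatrix}1&1\end{pmatrix},\qquad
  \psi(t)=\diag(\alpha(t)A,\rho t),\]
where the linear maps $\alpha:V\to\Bbbk$ and $\rho:V\to V$ are given by
\[\alpha(B)=\alpha(C)=1,\quad\alpha(D)=0,\qquad
  \rho:B\mapsto C\mapsto D\mapsto B.\]

\subsection{Words as tensors}
Let $\TT=\Bbbk\oplus\TT_+$ be the tensor algebra of $V$. For
$f=t_1\otimes\dots\otimes t_m$ with $m\ge1$, write
\[\overline f=t_1At_2\cdots At_m,\qquad[f]=A\overline fA;\]
set $[1]=A$, and extend linearly. Each long relator has the form $\overline f$;
let $\II$ be the ideal of $\TT$ generated by these tensors $f$. Sorting
alternating words by their first and last letters gives
\begin{equation}\label{eq:split}
  \RR=\Bbbk\oplus\Bbbk A\oplus\bigoplus_{i,j\in\{0,1\}}A^i\,\overline{\TT_+}\,A^j,
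  \qquad A^i\overline fA^j=0\text{ in }\RR\iff f\in\II.
\end{equation}

Define a homomorphism $\theta:\TT\to\PP$ by $\theta(t)=\alpha(t)A+\rho t$. Since
$\begin{pmatrix}1&1\end{pmatrix}\psi(t)\binom11=\theta(t)$, we have
\begin{equation}\label{eq:theta}
  \psi[f]=\theta(f)\mat1111\qquad\text{for all }f\in\TT.
\end{equation}
In the same way, for $m\ge2$,
\[\psi(t_1A\cdots At_m)=\binom{\alpha(t_1)A}{\rho t_1}\,
  \theta(t_2)\cdots\theta(t_{m-1})
  \begin{pmatrix}\alpha(t_m)A&\rho t_m\end{pmatrix}.\]
Only the two alternating terms survive in the expansion of this product. To
name them, take $f\in V^{\otimes m}$. Let $f'$ be obtained from $f$ by applying
$\alpha$ in the odd places and $\rho$ in the even places, and $f''$ by doing
the opposite. Their degrees are $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$,
and
\begin{equation}\label{eq:halves}
  \psi(\overline f)=\mat0{A\overline{f'}}{\overline{f''}A}0\ \ (m\text{ even}),
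  \qquad
  \psi(\overline f)=\mat{A\overline{f'}A}00{\overline{f''}}\ \ (m\text{ odd}).
\end{equation}

\subsection{The presentation of $\AA$}
\begin{lem}\label{lem:relators}
  The long relators vanish in $\AA$.
\end{lem}
\begin{proof}
  By~\eqref{eq:halves}, $\overline f$ vanishes if $\overline{f'}$ and
  $\overline{f''}$ do. For $\overline f=DAD$ or $DACACAD$ we have $f'=f''=0$,
  because $D$ occurs in $f$ in places of both parities. For
  $\overline f=CACACAC$ we have $\overline{f'}=\overline{f''}=DAD$.

  Now let $r$ be a long relator with $m\ge4$ letters from $V$, and let
  $\overline f=\sigma(r)$. The even places of $f$ carry $C$, and $\sigma$ acts
  as $\rho^{-1}$ on $B,C,D$. So $\overline{f''}=r$, while $f'$ is a scalar
  multiple of $D^{\otimes(m-1)}$, whence $\overline{f'}=0$. Thus $\sigma(r)$
  vanishes if $r$ does.
\end{proof}

\begin{lem}\label{lem:inverse}
  If $f\in\TT$ and $\theta(f)$ vanishes in $\RR$, then $f\in\II$.
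\end{lem}
\begin{proof}
  We may take $f$ homogeneous, of degree $m$. Define a linear map
  $\tau:\PP\to\TT$ on alternating words, letter by letter, by $A\mapsto C$ and
  $t\mapsto\rho^{-1}t$. Thus
  \[\theta(C)=A+D,\quad\theta(D)=B,\qquad\tau(A)=\tau(D)=C,\quad\tau(B)=D.\]
  The monomials $w$ in $C,D$ form a basis of $\TT$, and these formulas show
  that \emph{$\theta(w)$ is the sum of the basic words $u$ with $\tau(u)=w$}.

  Suppose $m\ge4$. A monomial $w\notin\II$ of degree $m$ avoids $D\otimes D$,
  $D\otimes C\otimes C\otimes D$ and $C^{\otimes4}$. So it contains a $D$, and
  successive $D$'s are separated by one or three $C$'s. All its $D$'s thus
  occupy places of the same parity, and there is exactly one basic word $u$
  with $\tau(u)=w$. Hence $\tau\theta(w)=w$. For a monomial $w\in\II$, the
  tensor $\tau\theta(w)$ is a multiple of $w$. Altogether
  \[\tau\theta(f)\equiv f\pmod\II.\]
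  By hypothesis, $\theta(f)$ is a combination of alternating words of length
  $m$, each containing a long relator $r$. If $r\neq DAD$, then
  $\overline{\tau(r)}=\sigma(r)$ is again a long relator. If $r=DAD$, the word
  contains $ADAD$ or $DADA$, which $\tau$ sends to $C^{\otimes4}$. So
  $\tau\theta(f)\in\II$, and $f\in\II$.

  Suppose $m\le3$. The basic words $u\neq DAD$ of length $m$ are independent in
  $\RR$, so the coefficient of $\tau(u)$ in $f$ is zero for each of them. These
  $\tau(u)$ include all the monomials of degree $m$ that avoid $D\otimes D$;
  note that $C^{\otimes3}=\tau(ADA)$. Again $f\in\II$.
\end{proof}

\begin{thm}\label{thm:pres}
  The natural map $\RR\to\AA$ is an isomorphism. Hence $\AA$ is graded with
  $A,B,C,D$ in degree $1$, and $\langle1+A,1+B,1+C,1+D\rangle=\Gg$.
\end{thm}
\begin{proof}
  The map exists by Lemma~\ref{lem:relators}, and is onto. Suppose that its
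  kernel contains some $x\neq0$, a combination of words with at most $m$
  letters from $V$, and choose $m$ minimal. Replace $x$ by $Ax$ if that is
  non-zero, and then by $xA$ if that is non-zero. Now $Ax=xA=0$, so
  by~\eqref{eq:split} we have $x=[f]$, with $\deg f\le m$ and $f\notin\II$.

  The element $\theta(f)$ of $\RR$ lies in the kernel by~\eqref{eq:theta}, and
  is non-zero by Lemma~\ref{lem:inverse}. Its words have at most
  $\lceil m/2\rceil$ letters from $V$, so minimality forces $m\le1$. Then
  $\theta(f)=\mu+\gamma(A+D)+\delta B$ for some scalars $\mu,\gamma,\delta$.
  The first row of its image under $\psi$ is $(\mu+\gamma+\delta A,\ \gamma)$.
  As $A$ is not a scalar, $\mu=\gamma=\delta=0$, a contradiction.
\end{proof}

\subsection{Nillity}
For $j\ge1$ consider the linear form $\lambda_j=\alpha\rho^{v(j)}$ on $V$,
where $v$ is the $2$-adic valuation. For $f\in V^{\otimes m}$ and $i\ge0$,
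define the scalar
\[f(i)=(\lambda_{i+1}\otimes\dots\otimes\lambda_{i+m})(f).\]

\begin{lem}\label{lem:test}
  Let $f\in V^{\otimes m}$ with $m\ge1$. Then $f\in\II$ if and only if $f(i)=0$
  for all $i\ge0$.
\end{lem}
\begin{proof}
  For $m=1$ both conditions mean $f=0$, since $\lambda_1$ and $\lambda_2$ are
  independent. For $m\ge2$, Theorem~\ref{thm:pres} together
  with~\eqref{eq:split} and~\eqref{eq:halves} shows that $f\in\II$ if and only
  if $f',f''\in\II$. Also $\lambda_{2j-1}=\alpha$ and
  $\lambda_{2j}=\lambda_j\rho$, so $f(2i)=f'(i)$ and $f(2i+1)=f''(i)$. We
  conclude by induction on $m$.
\end{proof}

\begin{thm}\label{thm:nil}
  If $\xi\in\Bbbk\setminus\F_2$, then $A(B+\xi D)$ is not nilpotent. If
  $\Bbbk=\F_2$, then $x^{32n}=0$ for every homogeneous $x\in\AA$ of degree
  $n\ge1$.
\end{thm}
\begin{proof}
  On $t=B+\xi D$ the forms $\lambda_j$ take the non-zero values $1$, $1+\xi$
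  and $\xi$. So $t^{\otimes m}\notin\II$, and
  $(At)^m=A\overline{t^{\otimes m}}\neq0$ for all $m$.

  Now let $\Bbbk=\F_2$, and write $x^2=A\overline f+\overline gA$ with
  $f,g\in V^{\otimes n}$. Then
  $x^{2r}=A\overline{f^{\otimes r}}+\overline{g^{\otimes r}}A$. Take $r=8q$,
  where $q$ is the power of $2$ with $n\le q<2n$. By Lemma~\ref{lem:test} it
  suffices to show, for all $f\in V^{\otimes n}$ and $i\ge0$, that
  \[f^{\otimes r}(i)=f(i)\,f(i+n)\cdots f(i+(r-1)n)=0.\]

  The factors correspond to the successive blocks of length $n$ in
  $\{i+1,\dots,i+8qn\}$. This interval contains three numbers $\ell qn$ with
  $\ell\equiv1,2,4\pmod8$. They occupy the same place in their respective
  blocks, and their valuations are consecutive, so their three forms add up to
  zero: indeed $1+\rho+\rho^2=0$. Any other place of these blocks holds
  $\ell qn+h$ with $0<|h|<q$, whose valuation $v(h)$ does not depend on $\ell$.
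  By multilinearity, the three corresponding factors add up to zero. Since
  $1+1+1\neq0$ in $\F_2$, one of them is zero.
\end{proof}

\subsection{Primitivity}
Consider the matrix
\begin{equation}\label{eq:z}
  z=AB\mat1001+AD\mat0111\in M_2(\varpi).
\end{equation}
After adjoining to $\Bbbk$ a root $\xi$ of $\xi^2+\xi+1$, it becomes conjugate
to $\diag(A(B+\xi D),A(B+\xi^2D))$. So $z$ is homogeneous, but not nilpotent.
For $\Bbbk=\F_2$ this locates the error in~\cite[\S4.3.3]{bartholdi}: graded
nillity does not pass from $\AA$ to $M_2(\AA)$.

\begin{thm}\label{thm:wild}
  If $\Bbbk$ has characteristic $2$, then $\AA$ is primitive.
\end{thm}
\begin{proof}
  An inverse of $1-z$ would have every power of $z$ among its homogeneous
  components, so none exists. Since $\jac M_2(\AA)=M_2(\jac\AA)$, it follows
  that $\varpi\not\le\jac\AA$. Thus some primitive ideal does not contain
  $\varpi$; being prime, it contains no power of $\varpi$.

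  We show that this ideal is $0$. As $\kappa=AB+BA$, the ideal $\KK^2$ is
  homogeneous; it has finite codimension, so it contains some $\varpi^N$. From
  $A^2=0$ and $\psi(V)\le M_2(\varpi)$ we get $\psi(\varpi^2)\le M_2(\varpi)$,
  and hence $\varpi^{2^nN}\le\JJ_n$. By Theorem~\ref{thm:ji}, every non-zero
  ideal contains a power of $\varpi$.
\end{proof}

\section{The branching ideal}\label{sec:ideal}
The field $\Bbbk$ is again arbitrary.

\subsection{Laurent polynomials}
\begin{thm}\label{thm:laurent}
  There is a transcendental unit $Y$ of $\AA$ with $Y^{\pm1}\in1+\KK$.
\end{thm}
\begin{proof}
  We first find a transcendental $z\in M_2(\AA)$. In characteristic $2$
  take~\eqref{eq:z}, whose powers are non-zero and of distinct degrees.
  Otherwise use the element $s=\frac12(b+c+d-1)$, which appears in~\cite{gy},
  and take $z=\psi(as)$. We have $s^2=1$ and
  \[z=\mat0sa0,\qquad z^2=\mat{sa}00{as}.\]
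  If $\sum p_iz^i=0$, the lower right entry gives $\sum p_{2i}(as)^i=0$, that
  is, $\sum p_{2i}z^i=0$. A minimal polynomial of the unit $z$ would have
  $p_0\neq0$, and would thus yield a non-zero relation of smaller degree.

  Since $M_2(\KK)$ has finite codimension, it contains a non-constant
  polynomial in $z$. This is $\psi(y)$ for some transcendental $y\in\KK$.
  Define $Y^{\pm1}\in1+\KK$ by
  \[\psi(Y)=\mat{1+y^2}yy1,\qquad\psi(Y^{-1})=\mat1{-y}{-y}{1+y^2}.\]
  Then $\psi(Y+Y^{-1})=\diag(2+y^2,2+y^2)$ is transcendental, so $Y$ is too.
\end{proof}
This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of Corollary~\ref{cor:main}}
Finite generation is proved in the manner of~\cite{lewin}. Choose $N$ with
$\AA=\FF_N+\KK$, and set $U=\KK\cap\FF_{N+1}$ and $W=U\FF_N$. From
$\FF_N\FF_1=\FF_N+U$ we get by induction, for $n\ge1$,
\[\FF_n\le\sum_{j=0}^nU^j\FF_N\le\FF_N+W+\dots+W^n\le\FF_{(2N+1)n}.\]
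As $\KK\cap\FF_N\le W$, the space $W$ generates $\KK$, and the growth is
quadratic. It has a basis defined over the prime field, and the relations among
these generators are listed as in Corollary~\ref{cor:recursive}.

A non-zero ideal of a primitive ring is primitive, so $\KK$ is primitive. In
particular, for each $m$ there are $y_i\in\KK$ with $y_1\cdots y_m\neq0$. Now
$\KK$ contains a copy of $M_{m+1}(\KK)$, in which $y_1E_{12},\dots,y_mE_{m,m+1}$
have non-zero product in exactly one order. So $\KK$ satisfies no multilinear
identity, and hence no identity.

In characteristic $2$, the ideal $\KK$ is homogeneous and contains a power of
$\varpi$, so it is graded nil exactly when $\AA$ is. The remaining claims are
Proposition~\ref{prop:branch} and Theorems~\ref{thm:ji}
and~\ref{thm:laurent}.\qed

\end{document}
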